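\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trind}{trind}

\newcommand*{\K}{\textup K}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\E}{\textup E}
\newcommand*{\Cont}{\textup C}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\id}{\textup{id}}
\newcommand*{\Ecat}{\mathfrak E}
\newcommand*{\Boot}{\mathcal B}
\newcommand*{\Loc}{\mathcal L}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\gen}[1]{\langle#1\rangle}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
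\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[Localising subcategories over a locally compact space]{Localising subcategories of the bootstrap category\\ over a locally compact space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify the localising tensor ideals in the \(\E\)-theoretic bootstrap category of \(\Cst\)-algebras over a second countable, locally compact Hausdorff space~\(X\) of finite or countable dimension.  They correspond to the \(\sigma\)-ideals of compact subsets of \(X\times\Spec\Z\).  For totally disconnected~\(X\), this accounts for all localising subcategories.  We also determine the smashing ideals and show that the telescope conjecture holds precisely when~\(X\) is totally disconnected.
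\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Amnon Neeman~\cite{Neeman:Chromatic} classified the localising subcategories of the derived category of a commutative Noetherian ring: they correspond to subsets of the prime spectrum.  In particular, one complex may be built from another by direct sums and mapping cones as soon as the supports allow it.  Ivo Dell'Ambrogio~\cite{DellAmbrogio} proved the analogous theorem for the bootstrap category of separable \(\Cst\)-algebras, with \(\Spec\Z\) as the parameter set.  George Nadareishvili~\cite{Nadareishvili} treated \(\Cst\)-algebras over a finite space whose open subsets are totally ordered.  To our knowledge, the problem has not been solved over any infinite space.  Here we solve it for all totally disconnected, locally compact, second countable Hausdorff spaces, and we classify the tensor ideals for a much larger class of spaces.

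Two difficulties appear over an infinite space~\(X\).  The first is already present for the Cantor set, where the coefficient ring \(\Cont(X,\Z)\) is far from Noetherian.  Greg Stevenson~\cite{Stevenson} showed that the residue fields of a ring such as \(\Cont(X,\Q)\) do not generate its derived category, so that subsets of the spectrum cannot be the answer.  The second difficulty arises in positive dimension.  The bootstrap category over~\([0,1]\) has few compact objects, and the usual theories of support, which start from the compact objects, do not see the points of the interval.

Let \(\Boot(X)\) be the bootstrap category in the \(\E\)-theory over~\(X\) defined by Marius Dadarlat and Ralf Meyer~\cite{Dadarlat-Meyer}.  We call a localising subcategory \emph{local} if, together with~\(A\), it contains the ideals \(A(U)\) for all open subsets \(U\subseteq X\).  Over a totally disconnected space, this condition is automatic.  Let \(\gen B\) be the smallest local subcategory that contains~\(B\).  The \emph{support} of~\(A\) is defined through its fibres~\(A_x\) by
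\[
\supp A \defeq \{(x,p)\in X\times\Spec\Z : \K_*(A_x\otimes\kappa_p)\neq0\},
\]
where \(\kappa_0\) is the universal UHF-algebra and \(\kappa_p\) is the Cuntz algebra \(\mathcal O_{p+1}\) for a prime~\(p\).  Suppose that~\(X\) is countable-dimensional, that is, a countable union of finite-dimensional subspaces.  Our main result says that
\begin{equation}
  \label{eq:intro}
  A\in\gen B \iff \supp A\subseteq\supp B
\end{equation}
for all \(A,B\in\Boot(X)\).  The case \(B=0\) is a version for the bootstrap class of Dadarlat's theorem on fibrewise \(\KK\)-equivalences~\cite{Dadarlat:Fiberwise}.

The sets that occur as supports are the \(\sigma\)-compact subsets of \(X\times\Spec\Z\), where \(\Spec\Z\) carries the discrete topology.  It follows from~\eqref{eq:intro} that the local subcategories are the same as the localising tensor ideals, and that there is a bijection
\[
\left\{\begin{gathered}\text{local subcategories}\\[-.5ex] \text{of \(\Boot(X)\)}\end{gathered}\right\}
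\longleftrightarrow
\left\{\begin{gathered}\text{\(\sigma\)-ideals of compact}\\[-.5ex] \text{subsets of \(X\times\Spec\Z\)}\end{gathered}\right\}.
\]
Such \(\sigma\)-ideals are familiar from descriptive set theory (see~\cite{KLW}).  The countable, the null, and the nowhere dense compact subsets of the interval are examples.  They contain the same points, and this is why subsets fail to classify.

The main step in the proof takes place over a totally disconnected space.  A \(\K\)-theory class of \(B\otimes\kappa_p\) that is non-zero in every fibre splits off a copy of~\(\kappa_p\) in every fibre, but these splittings need not fit together.  The obstruction is a morphism whose fibres all vanish.  The Universal Multicoefficient Theorem of~\cite{Dadarlat-Meyer} shows that a product of two such morphisms is zero, and this is enough to build the trivial field with fibre~\(\kappa_p\) from~\(B\).  This use of nilpotence follows Akhil Mathew's treatment of countable faithfully flat descent in \cite[Section~3]{Mathew}.  Baire's Theorem then allows us to pass from a single class to the whole support.  Finally, a transfinite induction on dimension reduces the general case to the totally disconnected one.

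As an application, we show that the smashing ideals correspond to families \((U_p)_{p\in\Spec\Z}\) of open subsets of~\(X\) with \(U_0\subseteq U_p\) for all~\(p\).  Such an ideal is generated by compact objects if and only if each~\(U_p\) is a union of compact open sets.  Thus the telescope conjecture holds in \(\Boot(X)\) if and only if~\(X\) is totally disconnected.  Related results on smashing ideals and on compact objects in categories of sheaves are due to Ko Aoki~\cite{Aoki} and Oscar Harr~\cite{Harr}.

Some restriction on the dimension is necessary: \eqref{eq:intro} fails over the Hilbert cube.  For an arbitrary space~\(X\), we give a necessary and sufficient condition for~\eqref{eq:intro} that only involves commutative \(\Cst\)-algebras.  We do not classify the local subcategories when this condition fails, nor the non-local subcategories that appear in positive dimension.

\section{The bootstrap category over a locally compact space}
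\label{sec:bootstrap}

We first collect what we need about \(\E\)-theory over a space.  Then we define local subcategories and supports.  Throughout, spaces are second countable, locally compact and Hausdorff, \(\Cst\)-algebras are separable, and \(\otimes\) is the maximal tensor product.

\subsection{\texorpdfstring{$\E$}{E}-theory over a space}

A \(\Cst\)-algebra over~\(X\) is a \(\Cont_0(X)\)-algebra.  For open subsets \(V\subseteq U\subseteq X\), we put \(A(U)\defeq\Cont_0(U)A\) and \(A(U\setminus V)\defeq A(U)/A(V)\), and we regard these again as \(\Cst\)-algebras over~\(X\).  The fibre~\(A_x\) is the \(\Cst\)-algebra underlying \(A(\{x\})\).  Let \(\Ecat(X)\) be the category of \(\Cst\)-algebras over~\(X\) with morphism groups \(\E_0(X;A,B)\).  We write~\(\Ecat\) if~\(X\) is a point.

\begin{theorem}[{\cite[Sections 2.4 and 2.5]{Dadarlat-Meyer}}]
  \label{the:basic}
  The category \(\Ecat(X)\) has the following properties.
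  \begin{enumerate}[label=\textup{(\alph*)}]
  \item It is triangulated, and \(\textup c_0\)-direct sums are countable coproducts in it.  Every extension of \(\Cst\)-algebras over~\(X\) yields an exact triangle, and the inductive limit of a sequence is a homotopy colimit.
  \item It is the target of the universal half-exact, \(\Cst\)-stable homotopy functor on \(\Cst\)-algebras over~\(X\).  Every morphism has the form \([\rho]\circ[\pi]^{-1}\) with \(^*\)-homomorphisms \(\rho\) and~\(\pi\) over~\(X\).
  \item If~\(X\) is compact, then restriction to constant functions gives an isomorphism \(\E_*(X;\Cont(X,P),B)\cong\E_*(P,B)\) for any \(\Cst\)-algebra~\(P\) and any \(\Cst\)-algebra~\(B\) over~\(X\).
  \end{enumerate}
\end{theorem}

A subcategory is \emph{localising} if it is full, triangulated, and closed under isomorphisms and countable direct sums.  It is then closed under retracts and under inductive limits of sequences (see \cite[Section~1.6]{Neeman:Book}).  Let \(\Boot\subseteq\Ecat\) be the localising subcategory generated by~\(\C\).  It contains all commutative \(\Cst\)-algebras, and its objects satisfy the Universal Coefficient Theorem.  Following \cite[Definition~4.1]{Dadarlat-Meyer}, we let
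\[
\Boot(X) \defeq \{A\in\Ecat(X) : \text{\(A(U)\in\Boot\) for all open \(U\subseteq X\)}\}.
\]

\subsection{Tensor products and local subcategories}

If \(A\) and~\(B\) are \(\Cst\)-algebras over~\(X\), then \(A\otimes B\) is a \(\Cst\)-algebra over \(X\times X\).  Let \(A\otimes_X B\) be its restriction to the diagonal (see~\cite{Blanchard}).  Since the maximal tensor product and restriction to a closed subset are exact and commute with inductive limits, so does~\(\otimes_X\) in each variable.  We have \((A\otimes_X B)_x\cong A_x\otimes B_x\), and \(\Cont_0(S)\otimes_X A\cong A(S)\) for locally closed \(S\subseteq X\).

Consider the functors \(A\mapsto A(S)\), \(A\mapsto A_x\), \(A\mapsto A\otimes_X B\) and \(P\mapsto A\otimes P\), the restriction to a closed subspace, and the functor~\(\pi_*\) that views a \(\Cst\)-algebra over~\(Y\) as one over~\(X\) by means of a continuous map \(\pi\colon Y\to X\).  They all preserve extensions, homotopies, stabilisations, mapping cones and direct sums.  By Theorem~\ref{the:basic}, they induce triangulated functors in \(\E\)-theory that commute with countable direct sums.  Natural \(^*\)-homomorphisms between them remain natural for \(\E\)-theory morphisms.  We will often use that the preimage of a localising subcategory under such a functor is localising.

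For instance, let~\(U\) be open and \(A=A(U)\).  The naturality of the inclusion \(B(U)\to B\) shows that it induces an isomorphism
\begin{equation}
  \label{eq:open_adjunction}
  \E_*\bigl(X;A,B(U)\bigr) \cong \E_*(X;A,B).
\end{equation}

\begin{definition}
  A localising subcategory \(\Loc\subseteq\Ecat(X)\) is \emph{local} if \(A(U)\in\Loc\) for all \(A\in\Loc\) and all open \(U\subseteq X\).  We let \(\gen B\) be the localising subcategory generated by the objects \(B(U)\) for open \(U\subseteq X\).
\end{definition}

The objects~\(A\) with \(A(U)\in\gen B\) for all~\(U\) form a localising subcategory that contains the generators of~\(\gen B\).  Hence \(\gen B\) is the smallest local subcategory containing~\(B\).  It contains \(B(S)\) for all locally closed~\(S\), and \(B\otimes P\) for all \(P\in\Boot\).  Since \(A\otimes_X D'(U)\cong(A\otimes_X D')(U)\), we have
\begin{equation}
  \label{eq:tensor_generation}
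  D\in\gen{D'} \quad\Longrightarrow\quad A\otimes_X D\in\gen{A\otimes_X D'}.
\end{equation}

\subsection{Coefficient algebras}

We identify \(\Spec\Z\) with the discrete set consisting of~\(0\) and the prime numbers.  Let~\(\kappa_0\) be the universal UHF-algebra and let \(\kappa_p\defeq\mathcal O_{p+1}\) for a prime~\(p\).  These algebras belong to~\(\Boot\).  Their \(\K_1\)-groups vanish, and \(\K_0(\kappa_p)\) is the prime field of characteristic~\(p\).  Let \(u_p\colon\C\to\kappa_p\) be the unit map.

\begin{lemma}
  \label{lem:coefficients}
  Let \(p,q\in\Spec\Z\).
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item The morphism \(u_p\otimes\id\colon\kappa_p\to\kappa_p\otimes\kappa_p\) is a split monomorphism.  If \(p\neq q\), then \(\kappa_p\otimes\kappa_q\cong0\).
  \item The localising subcategory generated by all the~\(\kappa_p\) contains~\(\C\).
  \item If \(D\in\Boot\) and \(s\in\K_0(D\otimes\kappa_p)\) is non-zero, then there is a morphism \(r\colon D\otimes\kappa_p\to\kappa_p\) with \(r\circ s=u_p\).
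  \end{enumerate}
\end{lemma}

\begin{proof}
  The morphism \(u_0\otimes\id\) is invertible.  For a prime~\(p\), the Universal Coefficient Theorem identifies~\(u_p\) with the map from~\(\C\) to the cone of \(p\cdot\id_\C\), and it gives \(\E_0(\kappa_p,\kappa_p)\cong\Z/p\).  So \(p\cdot\id_{\kappa_p}=0\), and the resulting exact triangle splits after tensoring with~\(\kappa_p\).  Multiplication by~\(p\) is invertible on~\(\kappa_q\) for \(q\neq p\).  This proves~(a).

  The cone of~\(u_0\) has \(\K\)-theory \(\Q/\Z\).  Hence it is a homotopy colimit of objects of~\(\Boot\) with finite cyclic \(\K\)-theory, and these are iterated extensions of the~\(\kappa_p\) for primes~\(p\).  This proves~(b).

  The group \(\K_0(D\otimes\kappa_p)\) is a vector space over the field \(\K_0(\kappa_p)\).  Choose a linear functional that maps~\(s\) to~\([1]\) and lift it by the Universal Coefficient Theorem to get~(c).
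\end{proof}

By part~(b), any \(A\in\Ecat(X)\) lies in the localising subcategory generated by the objects \(A\otimes\kappa_p\).

\subsection{Supports}

We call \(P\in\Boot\) \emph{finite} if \(\K_*(P)\) is finitely generated.  Such an object is built from~\(\C\) by finitely many suspensions and cones, so that \(\E_*(P,{-})\) commutes with inductive limits.  Let \(K\subseteq X\) be compact and \(s\in\E_*\bigl(P,A(K)\bigr)\).  We write~\(s_x\) for the image of~\(s\) in \(\E_*(P,A_x)\) and put
\[
\abs s\defeq\{x\in K : s_x\neq0\}.
\]
The fibre~\(A_x\) is the inductive limit of the algebras \(A(N)\) for a shrinking sequence of compact neighbourhoods~\(N\) of~\(x\) in~\(K\).  This yields:

\begin{lemma}
  \label{lem:semicontinuity}
  If~\(P\) is finite and \(s_x=0\), then the image of~\(s\) in \(\E_*\bigl(P,A(N)\bigr)\) vanishes for all sufficiently small compact neighbourhoods~\(N\) of~\(x\) in~\(K\).  In particular, \(\abs s\) is compact.
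\end{lemma}

\begin{definition}
  For \(A\in\Boot(X)\) and \(p\in\Spec\Z\), let
  \[
  \supp_p A\defeq\{x\in X : \K_*(A_x\otimes\kappa_p)\neq0\}.
  \]
  The \emph{support} of~\(A\) is the subset \(\supp A\defeq\bigsqcup_p \supp_p A\times\{p\}\) of \(X\times\Spec\Z\).  For \(W\subseteq X\times\Spec\Z\), let \(\Boot_W(X)\) consist of all \(A\in\Boot(X)\) with \(\supp A\subseteq W\).
\end{definition}

The long exact sequences in \(\K\)-theory show that \(\Boot_W(X)\) is a local subcategory.  Therefore,
\begin{equation}
  \label{eq:easy_direction}
  A\in\gen B \quad\Longrightarrow\quad \supp A\subseteq\supp B.
\end{equation}

\begin{proposition}
  \label{pro:supports}
  A subset of \(X\times\Spec\Z\) is the support of an object of \(\Boot(X)\) if and only if it is \(\sigma\)-compact.
\end{proposition}

\begin{proof}
  Choose countably many compact sets \(K\subseteq X\) that contain a neighbourhood basis of every point.  Each class in \(\K_i(A_x\otimes\kappa_p)\) lifts to some \(s\in\K_i(A(K)\otimes\kappa_p)\).  Thus \(\supp_p A\) is the union of the sets~\(\abs s\) for these countably many classes~\(s\), and each~\(\abs s\) is compact.  Conversely, if \(L_n\subseteq X\) are compact, then \(\bigoplus_n\Cont(L_n)\otimes\kappa_{p_n}\) has support \(\bigcup_n L_n\times\{p_n\}\).
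\end{proof}

\section{Totally disconnected spaces}
\label{sec:disconnected}

In this section, \(Y\) is a totally disconnected compact space.  Our goal is the converse of~\eqref{eq:easy_direction} over~\(Y\).  We show first that~\(B\) generates the trivial fields \(\Cont(L)\otimes\kappa_p\) for all compact \(L\subseteq\supp_p B\), and then that these trivial fields generate~\(B\).

Every open subset of~\(Y\) is a countable disjoint union of clopen subsets, and \(A(V)\) is a direct summand of~\(A\) if~\(V\) is clopen.  Hence every localising subcategory of \(\Ecat(Y)\) is local.  By the proof of \cite[Lemma~6.7]{Dadarlat-Meyer}, any \(\Cst\)-algebra~\(A\) over~\(Y\) is an inductive limit of algebras \(\bigoplus_V\Cont(V)\otimes A(V)\), where~\(V\) runs through a finite clopen partition of~\(Y\) and \(\Cont(Y)\) acts on the first tensor factor.  It follows that
\begin{equation}
  \label{eq:unit_generates}
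  \Boot(Y)=\gen{\Cont(Y)}.
\end{equation}
This has two consequences.  First, \(F\otimes_Y N\in\gen N\) for \(F\in\Boot(Y)\), by~\eqref{eq:tensor_generation}.  Secondly, an object \(N\in\Boot(Y)\) with \(\K_*(N)=0\) is zero, because \(\K_*(N)\cong\E_*(Y;\Cont(Y),N)\).

We use Theorem~\ref{the:basic}(c) to view \(s\in\E_0(P,N)\) as a morphism \(\Cont(Y,P)\to N\) in \(\Ecat(Y)\).  Its fibre at~\(y\) is~\(s_y\).

\begin{lemma}
  \label{lem:factor}
  Let~\(P\) be finite and \(s\in\E_0(P,N)\) for a \(\Cst\)-algebra~\(N\) over~\(Y\).  Then \(s\colon\Cont(Y,P)\to N\) factors through the restriction map \(\Cont(Y,P)\to\Cont(\abs s,P)\).  In particular, \(s=0\) if \(s_y=0\) for all \(y\in Y\).
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:semicontinuity}, \(Y\setminus\abs s\) is a countable disjoint union of clopen sets~\(V_j\) such that the image of~\(s\) in \(\E_0\bigl(P,N(V_j)\bigr)\) vanishes.  By~\eqref{eq:open_adjunction}, the restriction of~\(s\) to the summand \(\Cont(V_j,P)\) factors through the summand \(N(V_j)\).  Hence this restriction is zero.  So~\(s\) vanishes on the ideal \(\Cont_0(Y\setminus\abs s,P)=\bigoplus_j\Cont(V_j,P)\), and the assertion follows from exactness.
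\end{proof}

\begin{lemma}
  \label{lem:nilpotence}
  Let \(\alpha\colon A\to B\) and \(\beta\colon B\to C\) be morphisms in \(\Ecat(Y)\) with \(A\in\Boot(Y)\).  If \(\alpha_y=0\) and \(\beta_y=0\) for all \(y\in Y\), then \(\beta\circ\alpha=0\).
\end{lemma}

\begin{proof}
  Let~\(\underline\K\) denote \(\K\)-theory with coefficients and~\(\Lambda\) the ring of Bockstein operations.  For \(A\in\Boot(Y)\), the Universal Multicoefficient Theorem \cite[Theorem~6.11]{Dadarlat-Meyer} is a natural short exact sequence
  \[
  \Ext_{\Cont(Y,\Lambda)}\bigl(\underline\K(A),\underline\K(SB)\bigr)
  \rightarrowtail \E_0(Y;A,B) \twoheadrightarrow
  \Hom_{\Cont(Y,\Lambda)}\bigl(\underline\K(A),\underline\K(B)\bigr).
  \]
  The functor~\(\underline\K\) is a direct sum of functors \(\E_0(P,{-})\) with finite~\(P\).  Lemma~\ref{lem:factor} therefore gives \(\underline\K(\alpha)=0\) and \(\underline\K(\beta)=0\).  Thus~\(\alpha\) lies in the \(\Ext\)-group, and~\(\beta\) induces the zero map on this group.
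\end{proof}

\begin{proposition}
  \label{pro:descent}
  Let \(B\in\Boot(Y)\), \(p\in\Spec\Z\) and \(s\in\K_i(B\otimes\kappa_p)\).  Then \(\Cont(\abs s)\otimes\kappa_p\in\gen B\).
\end{proposition}

\begin{proof}
  Replacing~\(B\) by its suspension if necessary, we may assume \(i=0\).  The set \(L\defeq\abs s\) is compact and totally disconnected.  The functor \(\Ecat(L)\to\Ecat(Y)\) maps the restriction of~\(B\) to \(B(L)\in\gen B\).  So we may restrict everything to~\(L\) and assume \(\abs s=Y\).

  Put \(N\defeq B\otimes\kappa_p\) and embed~\(s\) in an exact triangle
  \[
  SN\to F\xrightarrow{f}\Cont(Y)\xrightarrow{s}N.
  \]
  Then \(F\in\Boot(Y)\).  Let \(y\in Y\).  By Lemma~\ref{lem:coefficients}(c), there is \(r\colon N_y\to\kappa_p\) with \(r\circ s_y=u_p\).  Hence \(s_y\otimes\id\colon\kappa_p\to N_y\otimes\kappa_p\) is a split monomorphism by Lemma~\ref{lem:coefficients}(a).  Since \(s_y\circ f_y=0\), we get \(f_y\otimes\id_{\kappa_p}=0\).

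  Now let \(f_1\defeq f\otimes\id_{\kappa_p}\) and \(f_2\defeq\id_F\otimes_Y f_1\).  These are composable morphisms
  \[
  F\otimes_Y F\otimes\kappa_p \xrightarrow{f_2} F\otimes\kappa_p \xrightarrow{f_1} \Cont(Y)\otimes\kappa_p
  \]
  in \(\Boot(Y)\), and all their fibres vanish.  Lemma~\ref{lem:nilpotence} gives \(f_1\circ f_2=0\).  Thus \(\Cont(Y)\otimes\kappa_p\) is a direct summand of the cone of \(f_1\circ f_2\).  The cones of \(f_1\) and~\(f_2\) are \(N\otimes\kappa_p\) and \(F\otimes_Y N\otimes\kappa_p\).  Both belong to~\(\gen B\).  By the Octahedral Axiom, so does the cone of \(f_1\circ f_2\).
\end{proof}

\begin{proposition}
  \label{pro:Baire}
  Let \(B\in\Boot(Y)\) and let \(L\subseteq\supp_p B\) be compact.  Then \(\Cont(L)\otimes\kappa_p\in\gen B\).
\end{proposition}

\begin{proof}
  Call a locally closed subset \(S\subseteq Y\) \emph{good} if \(\Cont_0(S)\otimes\kappa_p\in\gen B\).  Locally closed subsets of good sets are good.  If~\(S'\) is relatively open in~\(S\) and both \(S'\) and \(S\setminus S'\) are good, then so is~\(S\).

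  Let~\(W\) be the union of all good, relatively open subsets of~\(L\).  It is a countable disjoint union of good sets that are clopen in~\(L\).  Hence~\(W\) is good.  Suppose that \(Z\defeq L\setminus W\) is not empty.  Each class in \(\K_i(B_y\otimes\kappa_p)\) lifts to a clopen neighbourhood of~\(y\) and thus to \(\K_i(B\otimes\kappa_p)\).  So the compact set~\(Z\) is covered by the countably many closed sets~\(\abs s\) with \(s\in\K_i(B\otimes\kappa_p)\), \(i=0,1\).  These are good by Proposition~\ref{pro:descent}.  Baire's Theorem yields a relatively open subset \(V\subseteq L\) and a class~\(s\) with \(\emptyset\neq V\cap Z\subseteq\abs s\).  Then \(V\cap Z\) and \(V\setminus Z\subseteq W\) are good, so that~\(V\) is good.  This means \(V\subseteq W\), a contradiction.  Hence \(L=W\).
\end{proof}

\begin{proposition}
  \label{pro:cells}
  Any \(A\in\Boot(Y)\) belongs to the localising subcategory generated by the objects \(\Cont(L)\otimes\kappa_p\) for \(p\in\Spec\Z\) and compact \(L\subseteq\supp_p A\).
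\end{proposition}

\begin{proof}
  Fix~\(p\) and put \(T\defeq\supp_p A\).  Let \(\mathcal S\defeq\Boot_{T\times\{p\}}(Y)\), and let \(\mathcal C\subseteq\mathcal S\) be the localising subcategory generated by \(\Cont(L)\otimes\kappa_p\) for compact \(L\subseteq T\).  We have \(A\otimes\kappa_p\in\mathcal S\).  By Lemma~\ref{lem:coefficients}(b), it suffices to prove \(\mathcal S=\mathcal C\).

  We claim that any \(N\in\mathcal S\) receives a morphism \(G\to N\) with \(G\in\mathcal C\) that is surjective on \(\K\)-theory.  Using suspensions and countable direct sums, we only have to hit a single class \(s\in\K_0(N)\).  Notice that \(N_y\cong0\) for \(y\notin T\) by Lemma~\ref{lem:coefficients}(b), and that \(\K_*(N\otimes\kappa_q)=0\) for all \(q\neq p\) by Lemma~\ref{lem:factor}.

  Suppose first that~\(p\) is a prime.  Then \(\K_*(N)\) is a torsion group on which all other primes act invertibly.  So \(p^k s=0\) for some \(k\ge1\), and \(s\colon\C\to N\) extends to \(\tilde s\in\E_0(P,N)\), where~\(P\) is the cone of \(p^k\cdot\id_\C\).  The compact set \(L\defeq\abs{\tilde s}\) is contained in~\(T\).  Lemma~\ref{lem:factor} provides a morphism \(\Cont(L)\otimes P\to N\) whose image in \(\K\)-theory contains~\(s\).  Its source lies in~\(\mathcal C\) because~\(P\) is an iterated extension of copies of~\(\kappa_p\).

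  Suppose now that \(p=0\).  Then \(\K_*(N)\) is a rational vector space, so that \(\id\otimes u_0\colon N\to N\otimes\kappa_0\) is invertible in \(\Ecat(Y)\).  Put \(L\defeq\abs s\subseteq T\).  By Lemma~\ref{lem:factor}, \(s\) comes from a morphism \(t\colon\Cont(L)\to N\).  Then \(t\otimes\id\colon\Cont(L)\otimes\kappa_0\to N\otimes\kappa_0\cong N\) hits~\(s\).  This proves the claim.

  The rest is the usual construction of a cellular approximation.  Given \(N\in\mathcal S\), choose \(N_0\to N\) as in the claim.  Assume that \(N_j\to N\) with \(N_j\in\mathcal C\) has been constructed, and complete it to an exact triangle \(SN\to F_j\to N_j\to N\).  Since \(F_j\in\mathcal S\), there is \(G_j\to F_j\) as in the claim.  Let \(N_{j+1}\in\mathcal C\) be the cone of the composite \(G_j\to N_j\).  The morphism \(N_j\to N\) extends to~\(N_{j+1}\), and the kernel of \(\K_*(N_j)\to\K_*(N)\) is mapped to zero in \(\K_*(N_{j+1})\).  Hence the homotopy colimit of~\((N_j)\) maps to~\(N\) by an isomorphism on \(\K\)-theory.  This morphism is invertible by~\eqref{eq:unit_generates}, so that \(N\in\mathcal C\).
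\end{proof}

Propositions \ref{pro:Baire} and~\ref{pro:cells} together give:

\begin{theorem}
  \label{the:disconnected}
  Let~\(Y\) be a totally disconnected compact space and let \(A,B\in\Boot(Y)\).  If \(\supp A\subseteq\supp B\), then~\(A\) belongs to the localising subcategory generated by~\(B\).
\end{theorem}

\section{Resolution by totally disconnected spaces}
\label{sec:resolution}

Let \(\pi\colon Y\to X\) be a continuous map with~\(Y\) compact and totally disconnected.  For a \(\Cst\)-algebra~\(A\) over~\(X\), let \(\pi^*A\defeq\Cont(Y)\otimes_X A\), viewed as a \(\Cst\)-algebra over~\(Y\).  Its fibre at~\(y\) is~\(A_{\pi(y)}\).

\begin{lemma}
  \label{lem:pullback}
  If \(A\in\Boot(X)\), then \(\pi^*A\in\Boot(Y)\) and \(\pi_*\pi^*A\in\gen A\).
\end{lemma}

\begin{proof}
  Let \(V\subseteq Y\) be clopen.  Choose successively finer finite clopen partitions~\(\mathcal V_n\) of~\(V\) with mesh tending to~\(0\).  The spaces \(\bigsqcup_{W\in\mathcal V_n}\pi(W)\) form a projective system over~\(X\).  A point of its limit consists of a decreasing sequence \(W_n\in\mathcal V_n\) and a point \(x\in\bigcap\pi(W_n)\).  Then \(\bigcap W_n=\{y\}\) and \(x=\pi(y)\), so that the limit is~\(V\).  Hence
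  \[
  (\pi^*A)(V) \cong \Cont(V)\otimes_X A \cong \varinjlim_n \bigoplus_{W\in\mathcal V_n} A\bigl(\pi(W)\bigr)
  \]
  over~\(X\).  This object belongs to \(\gen A\), and the underlying \(\Cst\)-algebra belongs to~\(\Boot\).  Both assertions follow, since open subsets of~\(Y\) are countable disjoint unions of clopen ones.
\end{proof}

In particular, \(\Cont(Y)\in\Boot(X)\).  Its fibre at~\(x\) is \(\Cont\bigl(\pi^{-1}(x)\bigr)\), which has~\(\C\) as a retract unless it vanishes.  Thus
\begin{equation}
  \label{eq:support_cover}
  \supp\Cont(Y)=\pi(Y)\times\Spec\Z.
\end{equation}

\begin{definition}
  A compact space~\(K\) is \emph{\(\E\)-resolvable} if there is a continuous surjection \(Y\to K\) with~\(Y\) compact and totally disconnected, such that \(\Cont(K)\in\gen{\Cont(Y)}\) in \(\Ecat(K)\).
\end{definition}

\begin{proposition}
  \label{pro:resolvable}
  Let \(A,B\in\Boot(X)\) satisfy \(\supp A\subseteq\supp B\).  Then \(A(K)\in\gen B\) for every \(\E\)-resolvable compact subset \(K\subseteq X\).
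\end{proposition}

\begin{proof}
  Let \(\pi\colon Y\to K\subseteq X\) be as in the definition.  Then \(\Cont(K)\in\gen{\Cont(Y)}\) also holds in \(\Ecat(X)\), and~\eqref{eq:tensor_generation} gives \(A(K)\in\gen{\pi_*\pi^*A}\).  The description of the fibres shows that \(\supp\pi^*A\subseteq\supp\pi^*B\).  By Theorem~\ref{the:disconnected}, \(\pi^*A\) lies in the localising subcategory of \(\Ecat(Y)\) generated by~\(\pi^*B\).  Hence \(\pi_*\pi^*A\in\gen{\pi_*\pi^*B}\), and this is contained in~\(\gen B\) by Lemma~\ref{lem:pullback}.
\end{proof}

\begin{theorem}
  \label{the:criterion}
  The following are equivalent for a space~\(X\):
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item if \(A,B\in\Boot(X)\) and \(\supp A\subseteq\supp B\), then \(A\in\gen B\);
  \item every compact subset of~\(X\) is \(\E\)-resolvable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume~(ii) and exhaust~\(X\) by an increasing sequence of relatively compact open sets~\(U_n\).  Proposition~\ref{pro:resolvable} gives \(A(\overline{U_n})\in\gen B\).  Hence \(A(U_n)\) and \(A=\varinjlim A(U_n)\) belong to~\(\gen B\).

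  Conversely, assume~(i).  A non-empty compact subset \(K\subseteq X\) is a continuous image of the Cantor set~\(Y\).  By~\eqref{eq:support_cover}, \(\Cont(K)\) and \(\Cont(Y)\) have the same support.  So \(\Cont(K)\in\gen{\Cont(Y)}\) in \(\Ecat(X)\), and we may restrict this relation to~\(K\).
\end{proof}

To verify~(ii), we use the small transfinite inductive dimension.  Recall that \(\trind\emptyset=-1\), and that \(\trind K\le\alpha\) for an ordinal~\(\alpha\) if~\(K\) has a basis of open sets~\(U\) with \(\trind\partial U<\alpha\).  A space is \emph{countable-dimensional} if it is a countable union of finite-dimensional subspaces, which need not be closed.  By a theorem of Hurewicz, any countable-dimensional compact metrisable space~\(K\) satisfies \(\trind K\le\alpha\) for some ordinal~\(\alpha\) (see \cite[Section~7.1]{Engelking}).

\begin{theorem}
  \label{the:countable_dimension}
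  Countable-dimensional compact spaces are \(\E\)-resolvable.
\end{theorem}

\begin{proof}
  We argue by induction on \(\trind K\); the empty space is trivially \(\E\)-resolvable.  Choose a countable basis \((U_n)_{n\ge1}\) for~\(K\) with \(\trind\partial U_n<\trind K\).  Put \(K_n^0\defeq\overline{U_n}\) and \(K_n^1\defeq K\setminus U_n\).  These two closed sets cover~\(K\) and meet in~\(\partial U_n\).  Let
  \[
  Y\defeq\{(x,\varepsilon)\in K\times\{0,1\}^\N : \text{\(x\in K_n^{\varepsilon_n}\) for all \(n\ge1\)}\}.
  \]
  This is a compact space that projects onto~\(K\).  If \((x,\varepsilon)\) and \((x',\varepsilon')\) are in~\(Y\) and \(x\neq x'\), then there is~\(n\) with \(x\in U_n\) and \(x'\notin\overline{U_n}\).  This forces \(\varepsilon_n=0\) and \(\varepsilon_n'=1\).  So~\(Y\) embeds into \(\{0,1\}^\N\) and is totally disconnected.  Let \(\Loc\defeq\gen{\Cont(Y)}\subseteq\Ecat(K)\).

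  Any closed subset~\(D\) of some~\(\partial U_n\) is \(\E\)-resolvable by the induction hypothesis.  Hence \(\Cont(D)\in\Loc\) by~\eqref{eq:support_cover} and Proposition~\ref{pro:resolvable}.

  For \(w\in\{0,1\}^n\), let \(K_w\defeq K_1^{w_1}\cap\dotsb\cap K_n^{w_n}\), and let \(C_n\defeq\bigoplus_{w\in\{0,1\}^n}\Cont(K_w)\).  Then \(C_0=\Cont(K)\) and \(\varinjlim C_n=\Cont(Y)\).  The map \(C_n\to C_{n+1}\) is the direct sum of the restriction maps~\(\rho_w\) in
  \[
  \Cont_0(K_w\setminus D) \to \Cont(K_w) \xrightarrow{\rho_w} \Cont(K_{w0})\oplus\Cont(K_{w1}),
  \qquad D\defeq K_w\cap\partial U_{n+1}.
  \]
  The first map and the composite map are inclusions of ideals with quotients \(\Cont(D)\) and \(\Cont(D)\oplus\Cont(D)\), respectively.  The Octahedral Axiom shows that the mapping cone of~\(\rho_w\) is in~\(\Loc\), and then that the mapping cone of \(C_0\to C_n\) is in~\(\Loc\) for each~\(n\).  The inductive limit of the latter mapping cones is the mapping cone of \(\Cont(K)\to\Cont(Y)\).  Hence \(\Cont(K)\in\Loc\).
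\end{proof}

\section{The classification of local subcategories}
\label{sec:classification}

In this section and the next one, \(X\) is countable-dimensional.  This covers all finite-dimensional spaces and, in particular, all totally disconnected ones.  We combine Theorems \ref{the:criterion} and~\ref{the:countable_dimension} with~\eqref{eq:easy_direction}:

\begin{theorem}
  \label{the:main}
  Let~\(X\) be a countable-dimensional, second countable, locally compact Hausdorff space and let \(A,B\in\Boot(X)\).  Then \(A\in\gen B\) if and only if \(\supp A\subseteq\supp B\).
\end{theorem}

\begin{corollary}
  \label{cor:tensor}
  The category \(\Boot(X)\) is generated by the algebras \(\Cont_0(U)\) for open \(U\subseteq X\), and it is closed under~\(\otimes_X\).  A localising subcategory of \(\Boot(X)\) is local if and only if it is an ideal for~\(\otimes_X\).
\end{corollary}

\begin{proof}
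  Since \(\Cont_0(X)\) has full support, \(\Boot(X)=\gen{\Cont_0(X)}\).  By~\eqref{eq:tensor_generation}, we get \(A\otimes_X D\in\gen A\) for all \(D\in\Boot(X)\).  Conversely, tensor ideals are local because \(A(U)\cong A\otimes_X\Cont_0(U)\).
\end{proof}

A \emph{\(\sigma\)-ideal of compact sets} in a space is a non-empty family~\(\mathcal I\) of compact subsets such that any compact set covered by countably many members of~\(\mathcal I\) belongs to~\(\mathcal I\).  For such a family in \(X\times\Spec\Z\) and for a local subcategory \(\Loc\subseteq\Boot(X)\), we put
\begin{align*}
  \Loc(\mathcal I) &\defeq \{A\in\Boot(X) : \text{all compact subsets of \(\supp A\) belong to \(\mathcal I\)}\},\\
  \mathcal I(\Loc) &\defeq \{L\text{ compact} : \text{\(L\subseteq\supp A\) for some \(A\in\Loc\)}\}.
\end{align*}

\begin{theorem}
  \label{the:classification}
  These two constructions are mutually inverse, order-preserving bijections between the local subcategories of \(\Boot(X)\) and the \(\sigma\)-ideals of compact sets in \(X\times\Spec\Z\).  The local subcategories of the form~\(\gen B\) are the categories \(\Boot_W(X)\) for \(\sigma\)-compact \(W\subseteq X\times\Spec\Z\).  If~\(X\) is totally disconnected, then all localising subcategories of \(\Boot(X)\) are local.
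\end{theorem}

\begin{proof}
  Supports are \(\sigma\)-compact, so that \(A\in\Loc(\mathcal I)\) if and only if \(\supp A\) is covered by countably many members of~\(\mathcal I\).  This shows that \(\Loc(\mathcal I)\) is a local subcategory.  The family \(\mathcal I(\Loc)\) is a \(\sigma\)-ideal because~\(\Loc\) is closed under countable direct sums.

  Every compact set is a support by Proposition~\ref{pro:supports}.  Hence \(\mathcal I(\Loc(\mathcal I))=\mathcal I\).  Clearly \(\Loc\subseteq\Loc(\mathcal I(\Loc))\).  If \(A\in\Loc(\mathcal I(\Loc))\), then there are \(B_n\in\Loc\) with \(\supp A\subseteq\bigcup\supp B_n=\supp\bigoplus B_n\).  Theorem~\ref{the:main} gives \(A\in\gen{\bigoplus B_n}\subseteq\Loc\).

  The second assertion follows from Theorem~\ref{the:main} and Proposition~\ref{pro:supports}.  The third holds because open subsets of a totally disconnected space are countable disjoint unions of compact open sets.
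\end{proof}

\begin{corollary}
  The map \(W\mapsto\Boot_W(X)\) is a bijection from the set of all subsets of \(X\times\Spec\Z\) onto the set of local subcategories of \(\Boot(X)\) if and only if~\(X\) is countable.
\end{corollary}

\begin{proof}
  If~\(X\) is countable, then a \(\sigma\)-ideal is determined by the singletons it contains.  Otherwise, the countable compact sets form a \(\sigma\)-ideal that contains all singletons but not all compact sets.
\end{proof}

\section{Smashing subcategories and the telescope conjecture}
\label{sec:smashing}

We now single out the local subcategories that come from localisations of the tensor unit, and those that are generated by compact objects.  We end with examples that illustrate the classification and the limits of its hypotheses.

\begin{definition}
  A local subcategory \(\Loc\subseteq\Boot(X)\) is \emph{smashing} if there are a local subcategory \(\mathcal N\subseteq\Boot(X)\) with \(\E_*(X;A,N)=0\) for all \(A\in\Loc\), \(N\in\mathcal N\), and an exact triangle \(SR\to\Gamma\to\Cont_0(X)\to R\) with \(\Gamma\in\Loc\) and \(R\in\mathcal N\).
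\end{definition}

\begin{theorem}
  \label{the:smashing}
  The smashing subcategories of \(\Boot(X)\) are exactly the categories \(\Boot_W(X)\) with \(W=\bigsqcup_p U_p\times\{p\}\) for open subsets \(U_p\subseteq X\) that satisfy \(U_0\subseteq U_p\) for all~\(p\).
\end{theorem}

\begin{proof}
  Let~\(\Loc\) be smashing.  Write \(i_x\colon\Ecat\to\Ecat(X)\) for the functor induced by the inclusion of a point~\(x\).  It is faithful because taking the fibre at~\(x\) is a left inverse.  If \((x,p)\) belonged to the supports of objects of both \(\Loc\) and~\(\mathcal N\), then \(i_x\kappa_p\in\Loc\cap\mathcal N=0\) by Theorem~\ref{the:main}, which is absurd.  Since the supports of \(\Gamma\) and~\(R\) cover \(X\times\Spec\Z\), they are complementary, and \(\Loc=\Boot_W(X)\) with \(W\defeq\supp\Gamma\).  Let \(U_p\defeq\supp_p\Gamma\).

  For compact \(K\subseteq X\), let \(s\in\K_0(R(K)\otimes\kappa_p)\) be the image of the class of the unit of \(\Cont(K)\otimes\kappa_p\).  If \(x\in U_p\), then \(R_x\otimes\kappa_p\cong0\).  If \(x\notin U_p\), then \(\kappa_p\to R_x\otimes\kappa_p\) is invertible.  So \(K\setminus U_p=\abs s\) is compact for all~\(K\), and~\(U_p\) is open.

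  Suppose that \(x\in U_0\setminus U_p\).  Let \(D\in\Boot\) have \(\K_0(D)=\Z[1/p]/\Z\) and \(\K_1(D)=0\).  Then \(i_x\kappa_0\in\Loc\), and \(i_xD\in\mathcal N\) because its support is \(\{(x,p)\}\).  But \(\E_0(\kappa_0,D)\neq0\) because \(\Z[1/p]/\Z\) is a quotient of~\(\Q\).  This contradiction shows \(U_0\subseteq U_p\).

  Conversely, let \((U_p)\) be given.  For a prime~\(p\), let~\(M_{p^\infty}\) be the UHF-algebra of type~\(p^\infty\) and put
  \[
  R_p\defeq\{f\in\Cont_0(X,M_{p^\infty}) : \text{\(f(x)\in\C\cdot1\) for \(x\notin U_p\)}\}.
  \]
  This contains \(\Cont_0(X)\) and is an extension of \(\Cont_0(X\setminus U_p)\) by \(\Cont_0(U_p)\otimes M_{p^\infty}\), so that \(R_p\in\Boot(X)\).  Enumerate the primes as \(p_1,p_2,\dotsc\) and let
  \[
  R\defeq\varinjlim_n \Cont_0(X\setminus U_0)\otimes_X R_{p_1}\otimes_X\dotsb\otimes_X R_{p_n}.
  \]
  Let~\(\Gamma\) be the mapping cone of the canonical map \(\Cont_0(X)\to R\).  Both \(R\) and~\(\Gamma\) lie in \(\Boot(X)\) by Corollary~\ref{cor:tensor}.  If \(x\in U_0\), then \(R_x=0\).  Otherwise, \(\K_1(R_x)=0\) and \(\C\to R_x\) induces the inclusion \(\Z\to\Z[1/p:x\in U_p]\) on~\(\K_0\).  Hence \(\supp\Gamma=W\), and \(\supp R\) is the complement~\(W'\) of~\(W\).  Let \(\mathcal N\defeq\Boot_{W'}(X)\).

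  By Theorem~\ref{the:main}, the localising subcategory \(\Boot_W(X)\) is generated by \(\Cont_0(V)\) for open \(V\subseteq U_0\) and by \(\Cont_0(V)\otimes\kappa_p\) for primes~\(p\) and open \(V\subseteq U_p\).  By~\eqref{eq:open_adjunction}, it remains to show that these have no non-zero morphisms to \(N(V)\) for \(N\in\mathcal N\).  In the first case, \(N(V)\) has empty support, so that it vanishes by Theorem~\ref{the:main}.  In the second case, \(N(V)\otimes\kappa_p\) vanishes for the same reason.  Thus~\(p\) acts invertibly on \(N(V)\), whereas it acts by zero on \(\Cont_0(V)\otimes\kappa_p\).
\end{proof}

An object \(A\in\Boot(X)\) is \emph{compact} if \(\E_*(X;A,{-})\) commutes with countable direct sums in \(\Boot(X)\).  This functor then commutes with inductive limits of sequences as well.

\begin{lemma}
  \label{lem:compact}
  If \(A\in\Boot(X)\) is compact, then \(\supp_p A\) is compact and open for each \(p\in\Spec\Z\).
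\end{lemma}

\begin{proof}
  The identity on~\(A\) factors through \(A(U)\) for some relatively compact open set~\(U\).  So it suffices to show that \(\supp_p A\) is closed and open.  Fix \(x\in X\) and a basis \(K_1\supseteq K_2\supseteq\dotsb\) of compact neighbourhoods of~\(x\).

  If \(x\notin\supp_p A\), then \(\varinjlim A(K_n)\otimes\kappa_p=i_x(A_x\otimes\kappa_p)\cong0\).  Hence the canonical morphism \(A\to A(K_n)\otimes\kappa_p\) vanishes for some~\(n\).  For \(y\in K_n\), we get that \(\id\otimes u_p\colon A_y\to A_y\otimes\kappa_p\) is zero.  Lemma~\ref{lem:coefficients}(a) now gives \(A_y\otimes\kappa_p\cong0\).  Thus \(\supp_p A\) is closed.

  Let \(x\in\supp_p A\).  Put \(A'\defeq A\) if \(p=0\) and \(A'\defeq A\otimes\kappa_p\) otherwise.  Then~\(A'\) is compact.  After suspending~\(A\) if necessary, the Universal Coefficient Theorem provides \(s\in\K_0(A'_x)\) and \(r\colon A'_x\to\kappa_p\) with \(r\circ s\neq0\).  Since \(i_x\kappa_p=\varinjlim\Cont(K_n,\kappa_p)\), the morphism \(A'\to i_xA'_x\to i_x\kappa_p\) lifts to \(\tilde r\colon A'\to\Cont(K_n,\kappa_p)\) for large~\(n\).  Similarly, \(s\) lifts to \(\tilde s\in\K_0\bigl(A'(K_n)\bigr)\).  The classes \(\tilde r_y\circ\tilde s_y\in\K_0(\kappa_p)\) for \(y\in K_n\) are the values of a single class in \(\K_0\bigl(\Cont(K_n,\kappa_p)\bigr)\).  So they depend on~\(y\) in a locally constant way, and they are non-zero near~\(x\).  For such~\(y\), the class~\(\tilde s_y\) is non-zero, and it has infinite order if \(p=0\).  Hence \(y\in\supp_p A\).
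\end{proof}

The \emph{telescope conjecture} for \(\Boot(X)\) is the assertion that every smashing subcategory is generated, as a local subcategory, by compact objects of \(\Boot(X)\).

\begin{theorem}
  \label{the:telescope}
  The smashing subcategory associated to a family \((U_p)\) is generated by compact objects if and only if each~\(U_p\) is a union of compact open subsets of~\(X\).  The telescope conjecture holds for \(\Boot(X)\) if and only if~\(X\) is totally disconnected.
\end{theorem}

\begin{proof}
  If \(\Boot_W(X)\) is generated by compact objects, then~\(W\) is the union of their supports.  So the condition is necessary by Lemma~\ref{lem:compact}.  If \(V\subseteq X\) is compact and open, then \(\E_*(X;\Cont(V),B)\cong\K_*\bigl(B(V)\bigr)\) by~\eqref{eq:open_adjunction} and Theorem~\ref{the:basic}(c).  Hence \(\Cont(V)\) and \(\Cont(V)\otimes\kappa_p\) for primes~\(p\) are compact.  Their supports are \(V\times\Spec\Z\) and \(V\times\{p\}\).  Under the stated condition, \(W\) is a countable union of such sets, and Theorem~\ref{the:main} shows that the corresponding objects generate \(\Boot_W(X)\).  Finally, every open subset of~\(X\) is a union of compact open sets if and only if~\(X\) is totally disconnected.
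\end{proof}

\begin{example}
  Let \(X=[0,1]\).  Consider the objects \(A\in\Boot(X)\) for which \(\{x\in X:\K_*(A_x)\neq0\}\) is countable, has Lebesgue measure zero, or is meagre.  These are three different proper local subcategories.  Each of them contains \(i_x\C\) for all \(x\in X\).  The only compact open subsets of~\(X\) are \(\emptyset\) and~\(X\), so that the smashing subcategory \(\gen{\Cont_0([0,1))}\) contains no non-zero compact object.

  Not every localising subcategory of \(\Boot([0,1])\) is local.  The objects~\(A\) for which \(\K_*(A)\to\K_*(A_0)\) is bijective form a localising subcategory that contains \(\Cont([0,1])\) but not \(\Cont_0([0,1))\).
\end{example}

Our last example shows that Theorem~\ref{the:main} needs a hypothesis on the dimension.  The mechanism is the one behind Dadarlat's examples in~\cite{Dadarlat:Fiberwise}.

\begin{example}
  Let \(X\defeq\prod_{n\ge1}\mathbb S^2\), and let \(\beta_n\in\K^0(X)\) be the pull-back of the Bott class from the \(n\)th factor.  We view~\(\beta_n\) as an endomorphism of \(\Cont(X)\) in \(\Ecat(X)\) and let \(A\in\Boot(X)\) be the homotopy colimit of
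  \[
  \Cont(X)\xrightarrow{\beta_1}\Cont(X)\xrightarrow{\beta_2}\Cont(X)\xrightarrow{\beta_3}\dotsb.
  \]
  Each~\(\beta_n\) has rank zero, so that \(A_x\cong0\) for all~\(x\) and \(\supp A=\emptyset\).  But \(\K_0(A)\neq0\) because \(\beta_1\dotsm\beta_n\neq0\) for all~\(n\).  Thus \(A\notin\gen0\).  Since~\(X\) embeds into the Hilbert cube, the conclusion of Theorem~\ref{the:main} fails over the Hilbert cube as well.
\end{example}

\end{document}
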